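# Delocalization in coupled chains with arbitrary connectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random hopping wire on an arbitrary periodic bipartite lattice is studied at the band center, for real, complex, or pure-phase disorder of any strength. The dimer coverings of the lattice divide it into strands, and it is proved that the Lyapunov exponents of each strand are nondegenerate. If no strand is staggered, the wire is therefore delocalized if and only if some strand carries an odd number of channels. The limiting conductance distribution is obtained for every lattice. For a square lattice cut along its diagonal, all channels are critical and follow the Gaussian unitary ensemble, even for real hopping.

---

A chain whose disorder lies entirely in its hopping amplitudes escapes Anderson localization at the band center, $\varepsilon=0$ [1]. For $N$ coupled chains the outcome depends on parity. Miller and Wang observed this in the random flux model [2]. Brouwer, Mudry, Simons, and Altland [3] derived a Fokker-Planck equation for the transmission eigenvalues and concluded that an unstaggered wire is delocalized precisely when $N$ is odd. They took the disorder to be weak, Gaussian, and equally strong between all pairs of chains. Their theory has since been developed further by Fokker-Planck and field-theoretic methods [4].

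Less is known for a given lattice at finite disorder. Arguments based on an average translation symmetry exclude localization for odd $N$ [5], but they neither show that an even wire localizes nor count the critical channels. For that one needs the multiplicities of the Lyapunov exponents. The standard theorems [6] give nondegeneracy under an algebraic hypothesis on invertible transfer matrices. The hypothesis holds when all $N^2$ couplings fluctuate, which is the setting of Ref. [7], and must otherwise be checked lattice by lattice. It can fail: zigzag graphene ribbons are critical at every width [8,9].

In this Letter we settle the question for all periodic bipartite lattices, at any disorder strength and without requiring invertible hopping matrices. Delete every bond that occurs in no periodic dimer covering, and call the infinite connected pieces that remain *strands*. A strand $C$ carries $N_C$ channels, where $N_C$ is the range over which the number of its dimers across a fixed cut can vary. We prove that it contributes $N_C$ *distinct* Lyapunov exponents. If no strand is staggered, *the number of critical channels equals the number of strands with odd $N_C$*. We also find the limiting distribution of the conductance, which is no longer that of a single chain when several strands are critical.

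The division into strands is a periodic version of the Dulmage-Mendelsohn decomposition [10], which has been used before for zero modes and for finite chiral structures [11].

We use the Hamiltonian of Ref. [3],

$$
{\cal H}=-\sum_n\sum_{i,j=1}^N\left(t_{n,ij}\,c^\dagger_{n,j}c_{n+1,i}+{\rm h.c.}\right).\tag{1}
$$

Even slices $n$ form sublattice $A$ and odd slices form sublattice $B$. The bonds between two adjacent slices form a layer. The amplitudes are independent, with distributions periodic in $n$, and any of them may vanish identically. The others are all real, all complex, or all of fixed modulus (random flux). Each has a bounded density on the line, plane, or circle, which is bounded away from zero on some open set, and $\langle|t|^\delta\rangle<\infty$ for some $\delta>0$.

We assume that the lattice has a periodic dimer covering, since otherwise there is a flat band at $\varepsilon=0$. Every such bipartite wire with finite-range hopping has the form (1). One takes for slice $n$ the sites of the appropriate sublattice with positions in $[(n-1)d,(n+1)d)$, where $d$ is a period exceeding the hopping range.

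A *cell* is a period consisting of an even number of layers, starting at an even slice. We shall enlarge it by fixed factors when convenient. A sample of $L$ cells is attached to ideal leads, in which $t_{n,ij}=\delta_{ij}$.

We first express the conductance through determinants. At $\varepsilon=0$ the equations on the $B$ sites of the sample read $K\psi_A=0$. Let $R\subset\mathbb C^{2N}$ be the space of values that the solutions take on the two end slices. Matching to the leads gives $\psi^{\rm in}+\psi^{\rm out}\in R$, and the equations on the $A$ sites give $\psi^{\rm in}-\psi^{\rm out}\perp R$. The scattering matrix is thus $2\Pi_R-1$, with $\Pi_R$ the orthogonal projector on $R$.

When $\dim R=N$, the space $R$ has a basis $(\cos\theta_j\,u_j,\ \sin\theta_j\,v_j)$ with orthonormal $u_j$ and orthonormal $v_j$. The Landauer conductance is then

$$
g=\sum_{j=1}^N\frac1{\cosh^2x_j},\qquad e^{x_j}=\tan\theta_j,\tag{2}
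$$

where $\infty\ge x_1\ge\dots\ge x_N\ge-\infty$.

Across two layers the equation is $a\psi_n+b\psi_{n+2}=0$, with $a=t_n^*$ and $b=t_{n+1}^T$. Define

$$
D^{(k)}=\det b\;\,{\textstyle\bigwedge^k}(-b^{-1}a),\tag{3}
$$

and let $D^{(k)}(r,s)$ be the ordered product of these matrices over cells $r+1,\dots,s$. Its elements $D_{JI}$ are labeled by $k$-subsets of a slice. Row reduction shows that $D_{JI}$ is, up to sign, the maximal minor of $K$ formed from the columns $I$ of the first slice, all interior columns, and the columns outside $J$ of the last slice. It is a polynomial, so it is also defined for singular $b$.

If one of these minors is nonzero, then $\dim R=N$ and, in the Hilbert-Schmidt norm,

$$
\sum_k\|D^{(k)}(0,L)\|^2\zeta^k\ \propto\ \prod_j(\cos^2\theta_j+\zeta\sin^2\theta_j).\tag{4}
$$

For invertible $b$ this holds because $R$ is the graph of the transfer matrix, and the general case follows by continuity. Up to an error bounded in terms of $N$, the finite $x_k$ are therefore

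$$
x_k\simeq\ln\|D^{(k)}(0,L)\|-\ln\|D^{(k-1)}(0,L)\|.\tag{5}
$$

The monomials of $D_{JI}$ are the dimer coverings of the segment with *states* $I$ and $J$ at its ends. A state is the set of sites at a cell boundary that are paired to the right. Its size $k$, the *flux*, is conserved. We now determine which states can be connected.

An infinite connected subgraph meets all slices of a half-line, so there are finitely many strands. Enlarge the cell until each is invariant under translation. In a periodic covering, let $k_C$ be the number of sites of $C$ in the state, minus its smallest possible value, and let $N_C$ be the largest possible $k_C$. Different components of the pruned lattice can be covered independently, and the finite components contribute a fixed flux. Hence $k=k_0+\sum_Ck_C$ with a constant $k_0$. We write ${\bf k}=(k_C)$.

A periodic covering $\mu$ defines a directed graph whose vertices are its dimers. Every other bond is an arrow from the dimer containing its $A$ site to the dimer containing its $B$ site. Any other covering $\mu'$ arises by *flipping* disjoint directed cycles and two-sided infinite paths, that is, by exchanging occupied and empty bonds along them. If $\mu'$ is periodic, each infinite path is periodic and moves either right or left. In strand $C$ the right-movers outnumber the left-movers by $k_C'-k_C$. Flipping one path at a time shows that all values $0\le k_C\le N_C$ occur.

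Close the wire into a ring whose length is a multiple of the period of $\mu$. Each bond of the pruned lattice occurs in a covering of this ring, as one sees by averaging a periodic covering over translations and applying Birkhoff's theorem on doubly stochastic matrices. Such a bond therefore belongs to $\mu$ or lies on a directed cycle, so each component is strongly connected on the ring. A deleted bond lies on no directed cycle, and always points from its $A$ site to its $B$ site.

Write $C\prec C'$ if a directed path leads from $C$ to $C'\ne C$. By these remarks, this is a partial order that does not depend on $\mu$. Write ${\bf k}\preceq{\bf k}'$ if ${\bf k}'-{\bf k}$ is a sum, possibly empty, of differences of unit vectors ${\bf e}_{C'}-{\bf e}_C$ with $C\prec C'$. Equivalently, all infinite paths between $\mu$ and $\mu'$ can be grouped into pairs, each consisting of a left-mover in some $C$ and a right-mover in some $C'\succeq C$.

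*A covering equal to $\mu$ far to the left and to $\mu'$ far to the right exists if and only if ${\bf k}\preceq{\bf k}'$.* Indeed, such a covering differs from $\mu$ by cycles and by paths that come from $+\infty$ and return there, and these paths supply the pairing.

Conversely, take one pair of paths. By strong connectivity on a ring on which both close, a directed path joins the left-mover to the right-mover. Choose a shortest one. Follow the left-mover in from $+\infty$, then this connection, then the right-mover out to $+\infty$, and flip the resulting path. The new covering equals $\mu$ on the far left and has both paths flipped on the far right. Repeat this for the remaining pairs, successively farther to the right, and finally flip the finite cycles beyond some point. This proves the claim.

Call a state *recurrent* if it occurs in a periodic covering, and group the recurrent states into classes according to ${\bf k}$. Since $\mu'$ may be shifted by any number of cells, for all sufficiently long segments

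$$
D_{JI}\not\equiv0\iff{\bf k}\preceq{\bf k}'\qquad(I\in{\bf k},\ J\in{\bf k}').\tag{6}
$$

Enlarge the cell once more, by a factor of at least $2^N$, so that (6) holds for a single cell. Every covering of a cell now repeats a state. Thus $D^{(k)}\not\equiv0$ exactly for $k_0\le k\le k_0+\sum_CN_C$, and almost surely $\sum_CN_C$ of the $x_k$ are finite.

A covering that joins two states of the same class can be completed to a periodic one. It therefore stays in that class and uses no deleted bond. Consequently the diagonal blocks $D^{\bf k}$ multiply among themselves, and their elements factorize over the components. For $f_{\bf k}(r,s)=\ln\|D^{\bf k}(r,s)\|$ this gives

$$
f_{\bf k}=f_{\bf 0}+\sum_C\sum_{j=1}^{k_C}y_{C,j},\tag{7}
$$

where $y_{C,j}$ depends only on the amplitudes in $C$.

The next step is to show that disorder prevents large cancellations between coverings. Below, $c$ denotes constants that depend only on the model, and $O(1)$ denotes a random variable whose modulus exceeds $u$ with probability at most $ce^{-u/c}$.

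For one amplitude $t$, and uniformly in the numbers $p$ and $p'$,

$$\ln|p+p't|=\ln\max(|p|,|p'|)+O(1).$$

To check the lower tail, normalize the maximum to 1. The event $|p+p't|<\eta$ confines $t$ to a disk of radius $\sqrt\eta$ if $|p'|\ge\sqrt\eta$, and forces $|t|\ge(1-\eta)/\sqrt\eta$ otherwise. The upper tail follows from the moment assumption. Substituting one variable at a time, we find that a polynomial which is affine in each amplitude of one cell has modulus $e^{O(1)}$ times its largest coefficient.

A monomial determines its end states, so different elements of the one-cell matrix $D$ share no monomial. For fixed matrices $X$ and $Y$, the coefficients of an element of $YDX$ are therefore single products of an element of $Y$ and an element of $X$. Uniformly in $X$ and $Y$,

$$
\ln\|YDX\|=\max_{D_{JI}\not\equiv0}\ln\big(\|Y_{\cdot J}\|\,\|X_{I\cdot}\|\big)+O(1).\tag{8}
$$

Within one class all pairs $I,J$ are allowed. Let $h(r,s)$ be any linear combination of the $f_{\bf k}(r,s)$ and the length $s-r$. Then

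$$
h(r,s')=h(r,s-1)+h(s,s')+O(1),\tag{9}
$$

even conditionally on all cells other than the "buffer" cell $s$. Taking $s'=s$ shows that $h(r,s-1)$ may be replaced by $h(r,s)$.

Thus $h$ is additive over independent segments up to $O(1)$. Near additivity is a known route to limit theorems [12], and we need three consequences.

(i) *Growth rate.* By Fekete's lemma, $\langle h(0,L)\rangle-\bar hL$ is bounded for some $\bar h$. Deviations of order $L$ have exponentially small probability. To see this, cut the sample into long blocks of fixed length and apply Cramér's bound to the blocks. The errors in (9) have bounded conditional exponential moments, and their number is an arbitrarily small fraction of $L$.

(ii) *Fluctuations.* Let $m_2(r)$ and $m_4(r)$ be the $L^2$ and $L^4$ norms of $h(0,r)-\langle h(0,r)\rangle$. Minkowski's inequality gives

$$
\big|m_2(r+s)-[m_2(r)^2+m_2(s)^2]^{1/2}\big|\le c,
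$$

$$
m_4(r+s)\le[m_4(r)^4+m_4(s)^4+6m_2(r)^2m_2(s)^2]^{1/4}+c .
$$

Repeated halving yields $m_2(r),m_4(r)\le c\sqrt r$. Repeated doubling yields $|m_2(r)-\sigma\sqrt r|\le c$, where $\sigma$ is independent of $r$ by the first inequality. The process $[h(0,\tau L)-\bar h\tau L]/\sqrt L$, $0\le\tau\le1$, is tight by Kolmogorov's criterion. Lyapunov's central limit theorem for blocks of length $L^{2/3}$ shows that it converges to a Brownian motion of variance $\sigma^2$.

(iii) *Rigidity.* If $\langle|h(0,L)|\rangle\le c$ for all $L$, then $|h(0,L)|$ is almost surely bounded by a constant independent of $L$. Suppose that $|h(0,\ell)|>H$ with probability $p>0$, where $H>2c$, so that $p<1/2$. Line up $\lceil1/p\rceil$ windows of length $\ell$, each with its own buffer on both sides. With probability above $1/2$, some window has $|h|>H$. Condition on which window is the first to do so. The part to its right and the adjacent buffers are unaffected, and the part to its left is conditioned on an event of probability at least $(1-p)^{1/p}\ge1/4$. Equation (9) then gives $c\ge(H-5c-c')/2$, where $c'$ accounts for the buffers. This bounds $H$.

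We denote the growth rate and the variance of $y_{C,j}$ by $\lambda_{C,j}$ and $\sigma_{C,j}^2$.

Equation (8) also determines the full product from its diagonal blocks:

$$
\ln\|D^{(k)}(0,L)\|\simeq\max\sum_{i=1}^{m}f_{{\bf k}_i}(s_{i-1},s_i).\tag{10}
$$

The maximum runs over classes ${\bf k}_1\prec\dots\prec{\bf k}_m$ of flux $k$ and positions $0=s_0<\dots<s_m=L$. The error exceeds $u$ with probability at most $cL^ce^{-u/c}$.

For the upper bound, expand the product over sequences of states. A sequence never returns to a class it has left and visits each nonrecurrent state at most once. Grouping the sequences by itinerary gives at most $cL^c$ terms, each a product of boundedly many diagonal blocks and one-cell matrices. For the lower bound, let $\Pi_{\bf k}$ project on a class. For ${\bf k}\preceq{\bf k}'$, Eqs. (6) and (8) give

$$
\ln\|\Pi_{{\bf k}'}D(0,s')\|\ge f_{{\bf k}'}(s,s')+\ln\|\Pi_{\bf k}D(0,s-1)\|+O(1),
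$$

which we iterate along the itinerary. A union bound over the positions controls all errors.

We come to the level repulsion within a strand. Fix $C$ and remove all other bonds, except for the dimers of one cell-periodic covering of the remaining sites. This leaves $y_j=y_{C,j}$ unchanged, and there is now one class for each flux $k_0+j$. In a covering of the sample, each state at an interior cell boundary lies between two recurrent states of the same class, so it is itself recurrent. Hence $\ln\|D^{(k_0+j)}\|=f_j+O(1)$. Newton's inequalities for the real-rooted polynomial (4) then give

$$y_j-y_{j+1}\ge O(1).$$

Suppose that $\lambda_j\le\lambda_{j+1}$. The mean of $y_j-y_{j+1}$ is then bounded above by (i), and its negative part has bounded mean. By (iii), $y_j-y_{j+1}$ is almost surely bounded, uniformly in $L$. Likewise, if $\sigma_j=0$, then (ii) and (iii) show that $y_j-\lambda_jL$ is bounded. We exclude both possibilities by examining periodic configurations.

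Fix the amplitudes in $\ell$ cells, inside the open sets on which their densities are positive. Denote the corresponding entries of $K$ by $\kappa_e$, and let

$$
P(z)=\sum_k(-1)^kz^{N-k}\,{\rm tr}\,D^{(k)}(0,\ell).\tag{11}
$$

For invertible $b$ this equals $\det(z-M)\prod\det b$, with $M$ the transfer matrix. By continuity it is always, up to sign, the Bloch determinant of the ring. In the same way, repeating the configuration $q$ times gives the polynomial $P_q(w)=\pm\prod_{z^q=w}P(z)$.

Call the configuration *regular* if $P$ has $N_C$ nonzero roots $|z_1|\ge\dots\ge|z_{N_C}|$, as it does generically. Let $p_0$ be the leading coefficient. The coefficients of $P_q$ are the traces of the $q$th powers of the diagonal blocks, so block $j$ has spectral radius $|p_0z_1\cdots z_j|$. On the repeated configuration, therefore,

$$
y_j(0,q\ell)/q\to\ln|z_j|.\tag{12}
$$

Almost sure bounds extend to these configurations by continuity. Thus $\lambda_j\le\lambda_{j+1}$ would force $|z_j|=|z_{j+1}|$ in every regular configuration, and $\sigma_j=0$ would force $|z_j|=e^{\lambda_j\ell}$.

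Let $Q(\kappa,z)$ be $P$ with its monomial factors removed. It is irreducible, by an argument going back to Frobenius [13]. It contains every bond of $C$ and is homogeneous of degree one in the bonds at each site. In a factorization, all bonds at a site must therefore enter the same factor. As $C$ is connected, the other factor depends only on $z$. That factor is constant, because each covering carries a single power of $z$. In particular, the nonzero roots are generically simple.

*No simple nonzero root has locally constant modulus, unless $C$ is a bare chain with pure-phase disorder.* For real or complex amplitudes this is immediate, since rescaling the first layer rescales all roots. For pure phases, let $|\kappa_e|=r_e$ and suppose that $|z|=\rho$ on an open set. Complex conjugation shows that $Q(r^2/\kappa,\rho^2/z)$ vanishes on the same branch of roots. By analytic continuation and irreducibility, it equals $Q(\kappa,z)$ times a monomial. Each bond occurs in some coverings and is absent from others, so this identity says that the complement in $C$ of a covering is a covering. Every site then has two bonds, and $C$ is a bare chain with $N_C=1$.

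Now choose, among regular configurations of all periods, one with the largest number of distinct moduli $|z_i|$. Suppose that $d\ge2$ roots share the modulus $\rho$. By maximality this cluster cannot split under small perturbations. We may therefore assume that the roots are simple, and that $\rho$ changes to first order under an allowed change of some $\kappa_e$.

Repeat the configuration $q$ times and change *one* copy of $\kappa_e$ by $\eta$. The determinant is affine in that copy and invariant under cyclic shifts, so the new polynomial is exactly

$$
P_q+\frac\eta q\,\partial_eP_q=P_q(w)\left[1+\eta\,\partial_e\ln p_0+\eta\sum_i\frac{z_i^q\,\partial_e\ln z_i}{z_i^q-w}\right].\tag{13}
$$

Let $q\to\infty$ along a sequence for which $(z_i/|z_i|)^q\to1$ for all $i$, and set $w=\rho^qv$. After normalization, (13) converges locally uniformly for $v\neq0$ to

$$
(v-1)^{d-1}\big[(1+\eta\alpha)(v-1)-\eta\gamma\big],
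$$

where

$$
\alpha=\partial_e\ln\Big(p_0\prod_{|z_i|>\rho}z_i\Big),\qquad\gamma=\partial_e\ln\prod_{|z_i|=\rho}z_i .
$$

By Hurwitz's theorem, $d-1$ roots tend to $v=1$ and one tends to $v_*=1+\eta\gamma/(1+\eta\alpha)$. We have $\ln|v_*|={\rm Re}(\eta\gamma)+O(\eta^2)$, and the leading term is the first-order change of $\ln\rho^d$. So $|v_*|\ne1$ for a small allowed $\eta$. The same calculation shows that every other cluster keeps its roots on its own scale. For large $q$ the new configuration is regular and has more distinct moduli, a contradiction.

Some regular configuration therefore has all moduli distinct. It follows that $\sigma_{C,j}>0$, except for a bare chain with pure-phase disorder, and that

$$
\lambda_{C,1}>\lambda_{C,2}>\dots>\lambda_{C,N_C}.\tag{14}
$$

Return to the full lattice. By (7) and (14), the largest growth rate among the classes of flux $k$ is obtained by selecting the $k-k_0$ largest of the $\lambda_{C,j}$. Equations (5) and (10), together with (i), show that *the finite $x_k/L$ converge almost surely to the numbers $\lambda_{C,j}$*, with exponentially small probability for any fixed deviation.

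We call a strand *unstaggered* if the distribution of its Hamiltonian is invariant under a space-group operation of one of two kinds. The operation either exchanges the sublattices and preserves the two ends of the wire, or exchanges the ends and preserves the sublattices. Translation by one slice, as in Ref. [3], is of the first kind.

Either operation reverses the winding of the directed cycles around a ring, so it maps $k_C$ to $N_C-k_C$. It acts on the ring determinant by permuting rows and columns, and possibly taking the adjoint. In the single-strand lattice, the coefficients of (11) with $k_C=j$ and $k_C=N_C-j$ therefore have equally distributed moduli. The argument that gave (8) also gives $\ln|{\rm tr}\,D^{\bf k}(0,L)|=f_{\bf k}(0,L-1)+O(1)$. Hence $\bar f_j=\bar f_{N_C-j}$, or

$$
\lambda_{C,j}=-\lambda_{C,N_C+1-j}.\tag{15}
$$

Equations (14) and (15) are our main result. *An unstaggered strand has exactly one vanishing exponent if $N_C$ is odd, and none if $N_C$ is even.* If no exponent of the wire vanishes, then $L^{-1}\ln g\to-2\min|\lambda_{C,j}|$, and $\langle g\rangle$ decays exponentially as well.

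Staggering is also covered by (14). Multiplying the even layers by $e^{\phi}$ shifts every $x_k$ by $\phi$ per pair of layers. Any strand, symmetric or not, is thus critical at exactly $N_C$ values of $\phi$, and the localization length diverges at each of them with exponent 1.

We turn to the distribution of $g$ when $\nu\ge1$ strands have a vanishing exponent. By (ii), the corresponding $y_{C,j}(0,\tau L)/\sqrt L$ converge to Brownian motions $W_C(\tau)$. These are independent, because different strands share no bonds.

Let $k_+$ be $k_0$ plus the number of positive exponents. In flux $k_++i$, with $0\le i\le\nu$, the classes of largest growth rate contain all positive exponents and a set $S$ of $i$ critical strands. Their order $S\preceq S'$ means that $S'$ is obtained from $S$ by moving elements upward in the order of the strands.

An itinerary that maximizes (10) spends a length at most of order $\sqrt L$ in other classes, because the loss is linear in that length while the fluctuations are of order $\sqrt L$. By tightness, reassigning those intervals to neighboring optimal classes costs $o(\sqrt L)$ in probability. The positive exponents then contribute a common term, which cancels in (5). Define $G_0=0$ and

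$$
G_i=\max\sum_l\sum_{C\in S_l}\big[W_C(\tau_l)-W_C(\tau_{l-1})\big],\tag{16}
$$

with the maximum over $i$-element sets $S_1\prec\dots\prec S_m$ and times $0=\tau_0\le\dots\le\tau_m=1$. This is a continuous functional of the paths. Hence, jointly in distribution,

$$
\frac{x_{k_++i}}{\sqrt L}\to Y_i=G_i-G_{i-1},\qquad-\frac{\ln g}{2\sqrt L}\to\min_{1\le i\le\nu}|Y_i|.\tag{17}
$$

For $\nu=1$ the variable $Y_1$ is Gaussian. This extends the critical law of Ref. [3] to every lattice with one critical strand, at any disorder strength.

For real or complex amplitudes we can also find the mean conductance. The density of the first layer of a cell is bounded below on an open set. With a fixed positive probability, this layer can therefore be generated as $e^Ua'$, where $U$ is uniform on a small symmetric interval and independent of $a'$. The factor $e^U$ shifts every $x_k$ by $U$.

Outside an event of exponentially small probability, $x_k$ thus contains an independent sum of at least $L/c$ such variables. The densities of $x_k/\sqrt L$ are then uniformly bounded and uniformly Lipschitz. They converge locally uniformly to those of the $Y_i$, or to zero for noncritical channels. If $\varrho$ is the sum of the densities of the $Y_i$, integration of (2) gives

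$$
\sqrt L\,\langle g\rangle\to2\varrho(0)>0.\tag{18}
$$

Positivity holds because the sum of the $U$'s contributes an independent Gaussian term to each $Y_i$. For real or complex hopping on any lattice, the mean conductance therefore decays either at least exponentially or as $L^{-1/2}$.

We finish by applying the criterion. A lattice with full hopping matrices is a single strand with $N_C=N$. So is a square-lattice strip of width $N$ cut along an axis: each row can be dimerized in two ways, and every rung is reached by flipping a plaquette. For these lattices, including the random flux strip, the rule of Ref. [3] holds at every disorder strength.

Suppose next that the $t_n$ are identically distributed, with any pattern of bonds. Translation by one slice maps $k$ to $N-k$, so $\sum_CN_C=N-2k_0$. If $N$ is odd, some odd strand has an orbit of odd length under this translation, and is therefore unstaggered. An odd wire is thus always delocalized.

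The converse is false. Let $t_{n,ij}$ be nonzero only for $i+j=N+1$ and $i+j=N+2$, with identically distributed real or complex amplitudes. This is a square-lattice strip cut along the diagonal. The first family of bonds forms $N$ chains, and the second joins the $A$ sites of chain $j$ to the $B$ sites of chain $j-1$. On a ring, the $A$ sites of chain 1 use up its $B$ sites, and by induction no interchain bond is ever occupied. The strands are therefore the $N$ chains, all critical and totally ordered.

For a total order and unit variances, $(G_1,\dots,G_N)$ is known to be distributed as the partial sums of the decreasingly ordered eigenvalues of the Gaussian unitary ensemble [14]. Let $\Lambda$ be the number of layers times ${\rm var}\ln|t|$. The variables $\chi_j=x_j/\sqrt\Lambda$ then have the limiting density

$$
{\cal P}(\chi_1,\dots,\chi_N)\propto\prod_{i<j}(\chi_i-\chi_j)^2\prod_je^{-\chi_j^2/2},\tag{19}
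$$

whether or not time-reversal symmetry is present. The probability that $g<e^{-2u\sqrt\Lambda}$ tends to the probability that this ensemble has no eigenvalue in $(-u,u)$. Inserting its level density at the origin into (18) gives

$$
\langle g\rangle\sim\sqrt{\frac2{\pi\Lambda}}\ \sum_{0\le2m<N}\binom{2m}{m}4^{-m}.\tag{20}
$$

Rolling the strip into a cylinder merges the chains into one strand and restores the usual parity effect.

Removing instead the interchain bonds of every second layer gives the zigzag honeycomb ribbon, to which (19) and (20) also apply. For that ribbon, Luck and Avishai [8] obtained the functional $G_1$ for the growth of a zero-energy wave function, and a related mapping to directed polymers appears in Ref. [15]. The conductance found in Ref. [8] is that of $N$ independent chains. It refers to leads made of clean ribbon, in which the velocity vanishes at $\varepsilon=0$. With ideal leads the critical channels repel according to (19).

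Our method does not give the values of $\lambda_{C,j}$ and $\sigma_{C,j}$ for a general strand, and it does not cover discrete or spatially correlated disorder.

---

[1] F. J. Dyson, Phys. Rev. **92**, 1331 (1953).

[2] J. Miller and J. Wang, Phys. Rev. Lett. **76**, 1461 (1996).

[3] P. W. Brouwer, C. Mudry, B. D. Simons, and A. Altland, Phys. Rev. Lett. **81**, 862 (1998).

[4] C. Mudry, P. W. Brouwer, and A. Furusaki, Phys. Rev. B **59**, 13221 (1999); I. A. Gruzberg, N. Read, and S. Vishveshwara, Phys. Rev. B **71**, 245124 (2005); A. Altland, D. Bagrets, and A. Kamenev, Phys. Rev. B **91**, 085429 (2015); A. Grabsch and C. Texier, arXiv:1506.05322.

[5] I. C. Fulga, B. van Heck, J. M. Edge, and A. R. Akhmerov, Phys. Rev. B **89**, 155424 (2014).

[6] I. Ya. Goldsheid and G. A. Margulis, Russ. Math. Surv. **44**(5), 11 (1989); Y. Benoist and J.-F. Quint, *Random Walks on Reductive Groups* (Springer, 2016).

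[7] J. Shapiro, arXiv:2108.10978.

[8] J. M. Luck and Y. Avishai, arXiv:1406.3924.

[9] S. Kasturirangan, A. Kamenev, and F. J. Burnell, arXiv:2208.05529.

[10] A. L. Dulmage and N. S. Mendelsohn, Can. J. Math. **10**, 517 (1958).

[11] R. Bhola, S. Biswas, M. M. Islam, and K. Damle, arXiv:2007.04974; M. M. McCarthy and D. M. Whittaker, arXiv:2405.16274.

[12] J. M. Hammersley, Proc. Cambridge Philos. Soc. **58**, 235 (1962). For a recent use in matrix products, see A. Péneau, arXiv:2601.04863.

[13] G. Frobenius, *Über zerlegbare Determinanten*, Sitzungsber. Preuss. Akad. Wiss. (1917), p. 274.

[14] F. Benaych-Georges and C. Houdré, arXiv:1312.3301, Theorem 1. The representation goes back to N. O'Connell and M. Yor, Electron. Commun. Probab. **7**, 1 (2002), and P. Bougerol and T. Jeulin, Probab. Theory Relat. Fields **124**, 517 (2002).

[15] M. Kotowski and B. Virág, arXiv:1803.11208.
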